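\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Com}{\operatorname{Com}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bZ}{{\mathbf Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Conjugacy classes of permutation groups]
{The maximal number of conjugacy classes\\ of a permutation group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a permutation group of degree $n$ has at most $5^{n/4}$
conjugacy classes, and we describe the groups attaining this bound.
More precisely, for every $n$ the largest class number of a subgroup
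of $\Sym(n)$ is attained by a Young subgroup. We also obtain an
asymptotically sharp bound for transitive groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $k(G)$ denote the number of conjugacy classes of a finite group
$G$. Upper bounds for $k(G)$ are usually proved by induction along a
normal series, and permutation groups appear in such arguments as soon
as $G$ permutes the factors of a direct product or the summands of a
module. This is one reason for the interest in the following problem:
how large can $k(G)$ be when $G$ is a subgroup of the symmetric group
$\Sym(n)$?

The first answer was given by Kov\'acs and Robinson \cite{KR}, who
proved that $k(G)\le 5^{n-1}$. Liebeck and Pyber \cite{LP} lowered the
bound to $2^{n-1}$, and Mar\'oti \cite{M05} to $3^{(n-1)/2}$ for
$n\ge3$. The best bound known to us is $5^{(n-1)/3}$ for $n\ge 4$, due
to Garonzi and Mar\'oti \cite{GM}. In the other direction, both
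$\Sym(4)$ and its dihedral subgroup $D_8$ have five classes, so their
direct powers have $5^{n/4}$ classes. The problem of closing the gap
between $5^{(n-1)/3}$ and $5^{n/4}$ has remained open; see \cite{M05},
\cite{GM} and \cite[\S1.2]{GG} for discussions. We solve it here, and
find the exact maximum in every degree.

Write $p(n)$ for the number of partitions of $n$, and put
\[
M(n):=\max\{p(n_1)\cdots p(n_r) : n_1+\dots+n_r=n\}.
\]
Thus $M(n)$ is the largest class number of a Young subgroup of
$\Sym(n)$.

\begin{thm}\label{thm:main}
Let $G$ be a permutation group of degree $n$. Then
\[
k(G)\le M(n)\le 5^{n/4}.
\]
Moreover, $k(G)=5^{n/4}$ if and only if $G$ is a direct product of
$n/4$ groups, each of which is $\Sym(4)$ or $D_8$ acting on its own
set of four points.
\end{thm}

The function $M(n)$ was computed by Bessenrodt and Ono \cite{BO}. For
$n\ge8$ it equals
\[
5^{n/4},\qquad 7\cdot5^{(n-5)/4},\qquad 11\cdot5^{(n-6)/4},\qquad
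77\cdot 5^{(n-11)/4}
\]
according as $n\equiv0,1,2,3\pmod 4$, and $M(n)=p(n)$ for $n\le7$.

It was observed by Pyber that transitivity does not lower the base
$5^{1/4}$ of the exponential. Indeed, $D_8\wr C_{n/4}$ has at least
$4\cdot5^{n/4}/n$ classes, see also \cite[\S1.2]{GG}. Our second result
shows that these examples are asymptotically extremal.

\begin{thm}\label{thm:trans}
If $G$ is transitive of degree $n$, then
$k(G)\le(4+o(1))\,5^{n/4}/n$ as $n\to\infty$. Moreover, there is an
absolute constant $c<5^{1/4}$ such that $k(G)\le c^n$ whenever $G$ is
transitive and has no block of size $4$.
\end{thm}

Our strategy has a parallel in the work of Hung, Mar\'oti and Mart\'inez
\cite{HMM} on classes of $\pi$-elements. They divide the number of such
classes by $|G|_\pi$, and use the submultiplicativity of this ratio to
reduce to simple groups. For groups of Lie type they then write the
ratio as an average, over the Weyl group, of fixed point counts on a
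torus, and bound each term. We divide $k(G)$ by $5^{n/4}$, and
submultiplicativity reduces us to transitive groups. For an imprimitive
group, the kernel of the action on a block system plays the part of the
torus, and the group induced on the blocks plays the part of the Weyl
group. Averages of this kind, involving the invariant classes of a
normal subgroup, were used by Keller \cite{Keller} for imprimitive
linear groups.

Two further ingredients make the estimate exact. The first is a bound
for the number of classes fixed by an element that permutes the blocks
(Theorem \ref{thm:twisted}). It extends the bound $2^{n-1}$ of Liebeck
and Pyber. The second is the observation that the terms of the average
which fix many blocks are controlled by the class number of a block
stabilizer, to which induction applies. The classification of finite
simple groups enters the proofs of Theorems \ref{thm:main} and
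\ref{thm:trans} only through the results of Mar\'oti quoted in Lemma
\ref{lem:prim}.

Section \ref{sec:prelim} collects some facts about invariant classes,
and Section \ref{sec:average} contains the estimate for averages over
commuting pairs. In Section \ref{sec:reduce} we deduce Theorems
\ref{thm:main} and \ref{thm:trans} from Theorem \ref{thm:twisted},
which is proved in Section \ref{sec:twisted}. Section
\ref{sec:examples} discusses sharpness and answers a question of
Garzoni and Gill on primitive groups.

\section{Invariant classes}\label{sec:prelim}

All groups are finite, and throughout $\beta:=5^{1/4}$. We write
$\Com(G)$ for the set of ordered pairs of commuting elements of $G$, so
that $|\Com(G)|=k(G)|G|$. If $G$ acts on a set and leaves a subset
$\Delta$ invariant, then $G^\Delta$ is the group induced on $\Delta$.
The pointwise stabilizer of a subset $\Delta$ is $G_{(\Delta)}$.

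If $x$ acts on a group $N$ as an automorphism, let $k_x(N)$ be the
number of $x$-invariant conjugacy classes of $N$. For
$N\trianglelefteq G$ and $x,y\in G$, put
\[
f_N(x,y):=\frac{1}{|N|}\,
\bigl|\{(x',y')\in xN\times yN : x'y'=y'x'\}\bigr|.
\]
We also regard $f_N$ as a function on pairs of elements of $G/N$. The
first lemma is well known, see \cite{Gallagher} and \cite[\S2]{FG}.

\begin{lem}\label{lem:basic}
Let $N\trianglelefteq G$ and $x,y\in G$.
\begin{enumerate}[\rm(i)]
\item The number of $N$-classes in the coset $xN$ is
$k_x(N)=f_N(x,1)$.
\item $f_N(x,y)\le\min\{k_x(N),k_y(N)\}\le k(N)$.
\item We have
\[
k(G)=\frac1{|G/N|}\sum_{a\in\Com(G/N)}f_N(a)\le k(N)k(G/N).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Count the commuting pairs $(x',z)\in xN\times N$. Summing over $x'$
gives $|N|$ times the number of $N$-classes in $xN$. An element $z$
commutes with $|\bC_N(z)|$ elements of $xN$ if its $N$-class is
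$x$-invariant, and with none otherwise, so summing over $z$ gives
$|N|k_x(N)$. This proves (i). For $x'\in xN$, the set $\bC_G(x')\cap yN$
is empty or a coset of $\bC_N(x')$. Hence $f_N(x,y)\le f_N(x,1)$, and
(ii) follows by symmetry. For (iii), sort the elements of $\Com(G)$ by
their images in $G/N$ and apply (ii).
\end{proof}

\begin{lem}\label{lem:chain}
Let $N=N_0\ge N_1\ge\dots\ge N_s=1$ be normal subgroups of $G$, let
$F_t=N_{t-1}/N_t$, and let $x,y\in G$. Then
\[
f_N(x,y)\le\prod_{t=1}^s\ \max_{x'\in xN,\ y'\in yN}
\min\{k_{x'}(F_t),k_{y'}(F_t)\}.
\]
In particular, $k_x(N)\le\prod_t\max_{x'\in xN}k_{x'}(F_t)$.
\end{lem}

\begin{proof}
Sorting the commuting pairs in $xN\times yN$ by their images modulo
$N_1$, we get
\[
f_N(x,y)\le f_{F_1}(xN_1,yN_1)\cdot\max_{x'\in xN,\ y'\in yN}
f_{N_1}(x',y').
\]
Now use Lemma \ref{lem:basic}(ii) and induction on $s$. The last
assertion is the case $y=1$.
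\end{proof}

We need the following results on primitive groups. Part (i) is from
\cite{M05}, and parts (ii) and (iii) are from
\cite[Corollaries 1.1 and 1.4]{M02}.

\begin{lem}[Mar\'oti]\label{lem:prim}
Let $H$ be a primitive permutation group of degree $n$.
\begin{enumerate}[\rm(i)]
\item Every normal subgroup of $H$ has at most $p(n)$ classes.
\item If $H$ does not contain $\Alt(n)$, then $|H|<50\,n^{\sqrt n}$.
\item If $H$ does not contain $\Alt(n)$ and $|H|>2^{n-1}$, then $H$ is
one of $24$ groups. Six of them are affine, namely $\AGL(1,5)$,
$\mathrm{A\Gamma L}(1,8)$, $\AGL(3,2)$, $\AGL(2,3)$, $\AGL(4,2)$ and
$2^4{:}\Alt(7)$. The others are almost simple with $6\le n\le24$, and
their socles have index at most $2$ if $n\le8$ and at most $4$ if
$n\ge9$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:partitions}
We have $p(n)\le\beta^n$, with equality only for $n=4$. Consequently
$M(n)\le\beta^n$. Moreover, $M(n)>0.983\,\beta^n$ for even $n\ge4$, and
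$M(n)>0.89\,\beta^n$ for odd $n\ge3$.
\end{lem}

\begin{proof}
The standard estimate $p(n)<\exp(\pi\sqrt{2n/3})$ gives $p(n)<\beta^n$
for $n\ge41$. For $n\le15$ the values of $p(n)$ are
\[
1,\ 2,\ 3,\ 5,\ 7,\ 11,\ 15,\ 22,\ 30,\ 42,\ 56,\ 77,\ 101,\ 135,\ 176,
\]
and the claim is checked directly. In the remaining range it follows
from $p(19)=490<\beta^{16}$, $p(26)=2436<\beta^{20}$ and
$p(40)=37338<\beta^{27}$. For the lower bounds, use parts equal to $4$
and at most one other part, noting that $p(6)/\beta^6>0.983$,
$p(5)/\beta^5>0.93$ and $p(3)/\beta^3>0.89$.
\end{proof}

\section{Averages over commuting pairs}\label{sec:average}

Let $T$ be a permutation group of degree $m$. For $a=(x,y)\in\Com(T)$,
let $i(a)$ be the number of fixed points of $\langle x,y\rangle$, and
let $j(a)$ be the number of its orbits of length $3$. If $T$ is
transitive with point stabilizer $T_1$, and $\varphi$ is a function on
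$\Com(T)$ invariant under conjugation, then
\begin{equation}\label{eq:stab}
\frac1{|T|}\sum_{a\in\Com(T)}i(a)\varphi(a)
=\frac1{|T_1|}\sum_{a\in\Com(T_1)}\varphi(a),
\end{equation}
because each of the $m$ point stabilizers contributes the same amount
to the sum on the left.

We shall weight a commuting pair by its orbits, using one of the
following four triples $(u,v,w)$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 &\mathrm{I}&\mathrm{II}&\mathrm{III}&\mathrm{IV}\\ \hline
u&2/\beta^2&3/\beta^3&1&1\\
v&\sqrt2/\beta^2&2/\beta^3&\sqrt8/5&3^{-1/2}\\
w&2/\beta^6&4/\beta^9&8/125&3^{-3/2}
\end{array}
\]
In each case $w\le v^3$ and $\beta v<1$.

\begin{lem}\label{lem:average}
Let $T$ be transitive of degree $m\ge2$, with $k(T)\le\beta^m$, and let
$(u,v,w)$ be one of the four triples. Let $\varphi$ be a nonnegative
function on $\Com(T)$ such that
\[
\varphi(a)\le u^{i(a)}w^{j(a)}v^{m-i(a)-3j(a)}\ \text{ for all }a,
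\qquad
\frac1{|T|}\sum_a i(a)\varphi(a)\le u.
\]
Then $\frac1{|T|}\sum_a\varphi(a)$ is at most the corresponding
numerical entry of the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|cccc}
T&&\mathrm{I}&\mathrm{II}&\mathrm{III}&\mathrm{IV}\\ \hline
C_2&(u^2+3v^2)/2&1&0.94&0.98&1\\
C_3&(u^3+8w)/3&0.72&0.53&0.51&0.85\\
\Sym(3)&(u^3+9uv^2+8w)/6&0.90&0.75&0.74&0.93\\
C_4,\ C_2^2&(u^4+15v^4)/4&0.76&0.65&0.64&0.67\\
D_8&(u^4+6u^2v^2+33v^4)/8&0.98&0.83&0.79&0.84\\
\Alt(4)&(u^4+32uw+15v^4)/12&0.68&0.47&0.39&0.74\\
\Sym(4)&(u^4+18u^2v^2+32uw+69v^4)/24&0.94&0.74&0.67&0.87\\
m\ge5&&0.983&0.84&0.89&0.93
\end{array}
\]
\end{lem}

\begin{proof}
Suppose first that $m\le4$. Of the $k(T)|T|$ commuting pairs, one is
trivial, three generate each subgroup spanned by a transposition, and
eight generate each subgroup of order $3$. All other pairs have no
fixed point and no orbit of length $3$. This gives the expressions in
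the second column, and the numerical entries are their values rounded
up.

Now let $m\ge5$. Since $w\le v^3$, we have
$\varphi(a)\le v^m(u/v)^{i(a)}$. We multiply $\varphi(a)$ by the
inequality
\[
1\le\frac{i(a)}4+\max\Bigl\{0,\,1-\frac{i(a)}4\Bigr\}
\]
and sum over $\Com(T)$, to obtain
\[
\frac1{|T|}\sum_a\varphi(a)\le\frac u4+\mu\,k(T)v^m,
\quad\text{where}\quad
\mu=\max_{0\le i\le3}\Bigl(1-\frac i4\Bigr)\Bigl(\frac uv\Bigr)^i.
\]
In the four cases $u/v$ equals $\sqrt2$, $3/2$, $5/\sqrt8$, $\sqrt3$,
so that $\mu$ equals $3\sqrt2/4$, $9/8$, $25/16$, $3/2$, respectively.
If $m=5$ then $k(T)\le\lfloor\beta^5\rfloor=7$. As $\beta v<1$, it
follows that $k(T)v^m\le\max\{7v^5,(\beta v)^6\}$ for all $m\ge5$.
This maximum is at most $0.7156$, $0.536$, $0.406$, $0.45$,
respectively, and the last row of the table follows.
\end{proof}

\section{Reducing to a problem on invariant classes}\label{sec:reduce}

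In this section we prove the two main theorems, assuming the next
result. Its proof, given in Section \ref{sec:twisted}, does not depend
on the present section.

\begin{thm}\label{thm:twisted}
Let $\Omega$ be the disjoint union of sets $\Omega_1,\dots,\Omega_d$ of
size $b$, and let $N\le\Sym(\Omega_1)\times\dots\times\Sym(\Omega_d)$.
Suppose that $g\in\Sym(\Omega)$ normalizes $N$ and permutes the sets
$\Omega_t$ with $c$ cycles. Then
\[
k_g(N)\le 2^{(b-1)c}.
\]
\end{thm}

\subsection{Arbitrary permutation groups}

We first bound the terms of the average in Lemma \ref{lem:basic}(iii).

\begin{lem}\label{lem:weights}
Let $G$ preserve a partition into $m$ blocks of size $b$. Let $B$ be
the kernel of the action on the blocks, let $T=G/B$, and put
$\ell=2^{b-1}$. Suppose that, for every block $\Delta$, each normal
subgroup of $B^\Delta$ has at most $\kappa$ classes. If $a\in\Com(T)$,
$i=i(a)$ and $j=j(a)$, then
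\[
f_B(a)\le\kappa^i\ell^{\,j}\ell^{(m-i-3j)/2}
\le\kappa^i\ell^{(m-i)/2}.
\]
\end{lem}

\begin{proof}
Let $a=(xB,yB)$, and let $O_1,\dots,O_s$ be the orbits of
$\langle x,y\rangle$ on the blocks. Let $B_t$ be the subgroup of $B$
fixing every point of every block in $O_1\cup\dots\cup O_t$, with
$B_0=B$. These subgroups are normal in $\langle B,x,y\rangle$, and
$F_t=B_{t-1}/B_t$ is a permutation group on the union of the blocks in
$O_t$. We apply Lemma \ref{lem:chain}.

If $O_t=\{\Delta\}$, then $F_t\trianglelefteq B^\Delta$, and the
corresponding factor is at most $\kappa$. Let $|O_t|\ge2$. The group
induced by $\langle x,y\rangle$ on $O_t$ is abelian, hence regular, so
one of $x$, $y$ has no fixed point on $O_t$. This element, and every
element in its coset of $B$, has at most $|O_t|/2$ cycles on $O_t$, and
exactly one if $|O_t|=3$. By Theorem \ref{thm:twisted}, the factor is
at most $\ell^{|O_t|/2}$, and at most $\ell$ if $|O_t|=3$.
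\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:partitions} we have $M(n)\le\beta^n$. We prove the
other assertions by induction on $n$. They are clear for $n\le4$, so
let $n\ge5$.

If $G$ is primitive, then $k(G)\le p(n)\le M(n)$ and $k(G)<\beta^n$, by
Lemmas \ref{lem:prim}(i) and \ref{lem:partitions}.

Suppose that $G$ is transitive and imprimitive, with $m\ge2$ blocks of
size $b\ge2$. Let $B$ and $T$ be as in Lemma \ref{lem:weights}. Put
$\kappa=b$ if $b\le3$, and $\kappa=\beta^b$ if $b\ge4$. By induction,
$k(T)\le\beta^m$ and every subgroup of $\Sym(b)$ has at most $\kappa$
classes. Choose triple I, II or III according as $b=2$, $b=3$ or
$b\ge4$. Since $\sqrt2<\beta$, in all cases
\[
\kappa/\beta^b=u,\qquad 2^{(b-1)/2}/\beta^b\le v,\qquad
2^{b-1}/\beta^{3b}\le w.
\]
Hence, by Lemma \ref{lem:weights}, the function $\varphi=f_B/\beta^n$
satisfies the first condition of Lemma \ref{lem:average}.

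Let $G_1$ be the setwise stabilizer of a block $\Delta$. Applying Lemma
\ref{lem:basic}(iii) to the kernel of $G_1$ on $\Delta$, and then
induction, we get $k(G_1)\le\kappa\beta^{n-b}=u\beta^n$. So
\eqref{eq:stab} and Lemma \ref{lem:basic}(iii) give
\[
\frac1{|T|}\sum_a i(a)\varphi(a)=\frac{k(G_1)}{\beta^n}\le u,
\]
which is the second condition. Therefore
$k(G)/\beta^n=\frac1{|T|}\sum_a\varphi(a)$ is bounded by the table in
Lemma \ref{lem:average}. The case $m=b=2$ does not occur since $n\ge5$,
and so $k(G)\le0.983\,\beta^n$. If $n$ is odd, then $b$ and $m$ are
odd, and the table gives $k(G)\le0.89\,\beta^n$. By Lemma
\ref{lem:partitions}, we conclude that $k(G)<M(n)$.

Finally, let $G$ be intransitive and let $\Delta$ be an orbit. Then
\[
k(G)\le k(G^\Delta)\,k(G_{(\Delta)})\le M(|\Delta|)\,M(n-|\Delta|)\le M(n).
\]
Assume that $k(G)=\beta^n$. Then $k(G^\Delta)=\beta^{|\Delta|}$ and
$k(G_{(\Delta)})=\beta^{n-|\Delta|}$ for every orbit $\Delta$. By
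induction, every orbit has size $4$ and $G$ induces $\Sym(4)$ or $D_8$
on it. Also, $G_{(\Delta)}$ is a direct product of copies of $\Sym(4)$
and $D_8$, one on each orbit $\Delta'\ne\Delta$. The factor on
$\Delta'$ is normal in $G^{\Delta'}$, and $D_8$ is not normal in
$\Sym(4)$, so this factor equals $G^{\Delta'}$. Comparing orders, we
see that $G$ is the direct product of the groups it induces on its
orbits. Conversely, every such product has $5^{n/4}$ classes.
\end{proof}

\subsection{Transitive groups}

For $a\in\Com(T)$, let $s(a)$ be the number of points moved by at least
one of the two entries of $a$. Theorem \ref{thm:main} allows us to use
Lemma \ref{lem:average} once more.

\begin{pro}\label{pro:weighted}
Every permutation group $T$ satisfies
\[
\Gamma(T):=\frac1{|T|}\sum_{a\in\Com(T)}3^{-s(a)/2}\le1.
\]
\end{pro}

\begin{proof}
We use induction on the degree $m$, the case $m=1$ being trivial. If
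$T$ is transitive, apply Lemma \ref{lem:average} with triple IV and
$\varphi(a)=3^{-s(a)/2}$. The first condition holds with equality. The
second holds by \eqref{eq:stab}, since $\Gamma(T_1)\le1$ by induction.

Suppose that $T$ is intransitive. Let $\Delta$ be an orbit, $\Delta'$
its complement, and $K=T_{(\Delta)}$. Choose a random subset $Z$ of
$\Delta'$ by including each point independently with probability
$1-3^{-1/2}$. If $a$ moves $s'(a)$ points of $\Delta'$, then $a$ fixes
$Z$ pointwise with probability $3^{-s'(a)/2}$.

Fix $\bar a\in\Com(T^\Delta)$. For any $Z$, the lifts to $T_{(Z)}$ of
each entry of $\bar a$ form a coset of $K_{(Z)}$ or the empty set. By
Lemma \ref{lem:basic}(ii), at most $|\Com(K_{(Z)})|$ elements of
$\Com(T_{(Z)})$ lie over $\bar a$. Taking expectations, we get
\[
\sum_{a\in\Com(T)\text{ over }\bar a}3^{-s'(a)/2}\le|K|\,\Gamma(K).
\]
Multiplying by $3^{-s(\bar a)/2}$ and summing over $\bar a$ gives
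$\Gamma(T)\le\Gamma(T^\Delta)\Gamma(K)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trans}]
Suppose first that $G$ has $m=n/4\ge2$ blocks of size $4$. By Lemma
\ref{lem:weights} with $\kappa=5$ and $\ell=8$,
\[
f_B(a)\le5^m(8/25)^{s(a)/2}=5^m(0.96)^{s(a)/2}\,3^{-s(a)/2}.
\]
By Proposition \ref{pro:weighted}, the pairs with $s(a)>\sqrt m$
contribute at most $5^m(0.96)^{\sqrt m/2}$ to
$k(G)=\frac1{|T|}\sum_af_B(a)$. The other pairs have
$i(a)\ge m-\sqrt m$. By \eqref{eq:stab} they contribute at most
$k(G_1)/(m-\sqrt m)$, where $G_1$ is a block stabilizer. Since
$k(G_1)\le5^m$ by Theorem \ref{thm:main}, we obtain
$k(G)\le(1+o(1))5^m/m$.

It remains to prove the second assertion, where we may assume that
$n\ge5$. In a maximal chain of blocks from a point to the whole set,
let $\Delta$ be the first block of size at least $4$. Then
$b=|\Delta|\ge5$. The preceding block has size $e\le3$, and the group
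$H$ induced on $\Delta$ by its setwise stabilizer acts primitively on a
system of $t=b/e$ sub-blocks of size $e$. We claim that there is an
absolute constant $\theta$, with $0.99\le\theta<1$, such that
\begin{equation}\label{eq:theta}
k(N)\le(\theta\beta)^b\quad\text{for every subnormal subgroup $N$ of $H$.}
\end{equation}

The kernel of $N$ on the sub-blocks is a subgroup of $\Sym(e)^t$, so it
has at most $e^t\le3^{b/3}$ classes. The image of $N$ is subnormal in a
primitive group of degree $t$. By Lemma \ref{lem:prim}(ii), for large
$t$ it has at most $\max\{p(t),50\,t^{\sqrt t}\}=\exp(o(b))$ classes.
As $3^{1/3}<0.99\,\beta$, this proves \eqref{eq:theta} for large $b$.

For the finitely many remaining $b$ it is enough to show that
$k(N)<\beta^b$. Otherwise $N$ is a direct product as in Theorem
\ref{thm:main}. Each factor is transitive on a set $\Sigma$ of four
points and fixes all other points. A sub-block meeting both $\Sigma$
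and its complement would be invariant under this factor, and so would
contain $\Sigma$, which is impossible. Thus each $\Sigma$ is a union of
sub-blocks. It follows that $e\le2$ and that some element of $N$
induces a transposition on the sub-blocks. By Jordan's theorem, $H$
induces $\Sym(t)$ on them. No proper subnormal subgroup of $\Sym(t)$
contains a transposition, so $N$ is transitive on the sub-blocks. This
forces $\Sigma=\Delta$, contrary to $b\ge5$. The claim is proved.

Now apply Lemma \ref{lem:weights} to the $m=n/b$ translates of
$\Delta$. Since $B^\Delta\trianglelefteq H$, we may take
$\kappa=(\theta\beta)^b$. As $b\ge5$ and $\theta\ge0.99$, we have
$2^{b-1}\le\kappa^2/3$, and so $f_B(a)\le\kappa^m3^{-s(a)/2}$. By
Proposition \ref{pro:weighted}, $k(G)\le\kappa^m=(\theta\beta)^n$.
\end{proof}

\section{Invariant classes of subdirect products}\label{sec:twisted}

We now prove Theorem \ref{thm:twisted}. The main case is that of a
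primitive group acting on each $\Omega_t$, and it is convenient to
treat it abstractly.

For a group $X$, let $\lambda(X)$ be the supremum of the numbers
$k_g(N)$, where $d\ge1$, the automorphism $g\in\Aut(X)\wr\Sym(d)$ of
$X^d$ permutes the $d$ factors cyclically, and $N$ is a $g$-invariant
subgroup of $X^d$ whose projections to the factors are all subnormal in
$X$. We compute inside $N\rtimes\langle g\rangle$, so that $k_g(N)$ is
also the number of $N$-classes in $gN$.

\begin{lem}\label{lem:lambda}
Let $X$ be a group.
\begin{enumerate}[\rm(i)]
\item If $Y$ is characteristic in $X$, then
$\lambda(X)\le\lambda(Y)\lambda(X/Y)$.
\item If $X=S^r$ with $S$ non-abelian simple, then
$\lambda(X)\le k(S)^r$.
\item $\lambda(X)\le|X|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g$ and $N$ be as in the definition. For (i), the projections of
$N\cap Y^d$ are subnormal in $Y$, and those of
$N/(N\cap Y^d)\le(X/Y)^d$ are subnormal in $X/Y$. Every element of $gN$
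permutes the factors cyclically, so Lemma \ref{lem:chain} applies.

In (ii), the projection of $N$ to each of the $rd$ simple factors of
$X^d$ is trivial or surjective. Hence $N$ is a direct product of
diagonal copies of $S$ with disjoint supports. As $g$ has at most $r$
orbits on the simple factors of $X^d$, it has at most $r$ orbits on the
simple factors of $N$. An invariant class of $N$ is determined by its
components in one factor from each orbit, and (ii) follows.

If $X$ is abelian, then $k_g(N)=|\bC_N(g)|\le|X|$, because a fixed
element is determined by its first coordinate. Together with (i) and
(ii), applied along a characteristic series, this gives (iii).
\end{proof}

A few small solvable groups require a better bound.

\begin{lem}\label{lem:frob}
If $X$ is a Frobenius group with abelian kernel $V$ and abelian
complement $C$, then $\lambda(X)\le|V|+|C|-1$.
\end{lem}

\begin{proof}
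Put $W=N\cap V^d$ and $E=N/W\le C^d$, and let $e=|\bC_E(g)|\le|C|$.
The coset $gE$ contains exactly $e$ classes under $E$. Let $hW$, with
$h\in gN$, represent one of them. The $N$-classes lying over this class
correspond to the orbits of $\bC_E(h)=\bC_E(g)$ on the set of
$W$-classes in $hW$. That set is an affine space over $W/[W,h]$, of
size $|\bC_W(h)|\le|V|$.

A nontrivial element $z\in\bC_E(g)$ has all its coordinates
nontrivial. It therefore acts without nontrivial fixed points on $V^d$,
and by coprimality also on $W/[W,h]$. So $z$ fixes at most one point of
the affine space. By the orbit counting lemma, at most $(|V|+e-1)/e$
classes of $N$ lie over the class of $hW$. Summing over the $e$ classes
gives $k_g(N)\le|V|+e-1$.
\end{proof}

\begin{lem}\label{lem:S4}
We have $\lambda(\Sym(4))\le8$.
\end{lem}

\begin{proof}
Let $V$ be the normal four-subgroup of $\Sym(4)$. Put
$N_1=N\cap\Alt(4)^d$, $W=N\cap V^d$ and $E=N_1/W\le C_3^d$. The group
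$N/N_1\le C_2^d$ has at most two $g$-fixed elements. If it has only
one, then $k_g(N)\le\lambda(\Alt(4))\le6$ by Lemmas \ref{lem:chain} and
\ref{lem:frob}.

Otherwise $\bC_{N/N_1}(g)=\langle zN_1\rangle$, where every coordinate
of $z\in N$ is an odd permutation. The coset $g(N/N_1)$ then contains
two classes. If $hN_1$ represents one of them, the $N$-classes over it
correspond to the orbits of $z$ on the $N_1$-classes in $hN_1$. It
suffices to show that there are at most four such orbits.

We use the count in the proof of Lemma \ref{lem:frob}, for $N_1$ and
$h$. If $\bC_E(h)=1$, then $hN_1$ contains at most four $N_1$-classes.
If $|\bC_E(h)|=3$, then the coset $hE$ contains three $E$-classes, and
at most two $N_1$-classes lie over each. These three classes form an
affine space over $E/[E,h]\cong C_3$. Since $z$ inverts $E$, it
interchanges two of them. So again $z$ has at most four orbits.
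\end{proof}

\begin{pro}\label{pro:prim}
If $H$ is primitive of degree $b\ge2$, then $\lambda(H)\le2^{b-1}$.
\end{pro}

\begin{proof}
The preceding lemmas give the bounds $2$, $3$, $4$, $6$, $8$ for $C_2$,
$C_3$, $\Sym(3)$, $\Alt(4)$, $\Sym(4)$, respectively. So let $b\ge5$.
By Lemma \ref{lem:lambda}(iii) we may assume that $|H|>2^{b-1}$. Then
$H$ contains $\Alt(b)$ or is one of the groups in Lemma
\ref{lem:prim}(iii).

If $H$ is almost simple with socle $S$, then
\[
\lambda(H)\le|H:S|\,k(S)\le|H:S|\,\beta^b
\]
by Lemmas \ref{lem:lambda}, \ref{lem:prim}(i) and \ref{lem:partitions}.
This is enough, since $2\beta^b\le2^{b-1}$ for $b\ge5$ and
$4\beta^b\le2^{b-1}$ for $b\ge9$.

The six affine groups remain. Lemma \ref{lem:frob} gives
$\lambda(\AGL(1,5))\le8\le2^4$ and $\lambda(\AGL(1,8))\le14$, whence
$\lambda(\mathrm{A\Gamma L}(1,8))\le42\le2^7$. As
$\mathrm{PGL}(2,3)\cong\Sym(4)$, Lemma \ref{lem:S4} gives
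$\lambda(\AGL(2,3))\le9\cdot2\cdot8\le2^8$. Finally, the simple groups
$\mathrm{GL}(3,2)$, $\mathrm{GL}(4,2)$ and $\Alt(7)$ have $6$, $14$ and
$9$ classes. Hence $\lambda(\AGL(3,2))\le48\le2^7$, and
$\lambda(H)\le16\cdot14\le2^{15}$ for the two groups of degree $16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twisted}]
We use induction on $b$, the case $b=1$ being trivial. Filter $N$ by
the kernels of its actions on the unions of successive cycles of $g$.
By Lemma \ref{lem:chain}, we may then assume that $c=1$. Let
$L=N\langle g\rangle$, and let $H$ be the group induced on $\Omega_1$
by its setwise stabilizer in $L$.

Suppose that $H$ is intransitive. Then $L$ has an invariant subset
$\Delta$ meeting each $\Omega_t$ in $b_1$ points, where $0<b_1<b$.
Lemma \ref{lem:chain}, applied to $N\ge N_{(\Delta)}\ge1$, and
induction give
\[
k_g(N)\le2^{b_1-1}\,2^{b-b_1-1}<2^{b-1}.
\]

Suppose next that $H$ is transitive with blocks of size $e$, where
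$1<e<b$. These extend to an $L$-invariant partition of $\Omega$ into
sets of size $e$. Let $K$ be the kernel of $N$ on this partition, and
let $g'\in gN$. The group $N/K$ acts faithfully on $d$ sets of $b/e$
parts each, and $g'$ permutes these sets cyclically. So
$k_{g'}(N/K)\le2^{b/e-1}$ by induction. Every cycle of $g'$ on the
parts contains a part lying in $\Omega_1$. Hence there are at most
$b/e$ such cycles, and $k_{g'}(K)\le2^{(e-1)b/e}$ by induction. By
Lemma \ref{lem:chain},
\[
k_g(N)\le2^{b/e-1}\,2^{(e-1)b/e}=2^{b-1}.
\]

Finally, let $H$ be primitive. Identify each $\Omega_t$ with $\Omega_1$
by means of one of $1,g,\dots,g^{d-1}$. Then $N\le H^d$ and
$g\in H\wr\Sym(d)$, and the projections of $N$ are normal in $H$. Thus
$k_g(N)\le\lambda(H)\le2^{b-1}$ by Proposition \ref{pro:prim}.
\end{proof}

This completes the proofs of Theorems \ref{thm:main} and
\ref{thm:trans}.

\section{Examples and further discussion}\label{sec:examples}

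The bound $M(n)$ in Theorem \ref{thm:main} is attained in every degree,
by definition. The groups $D_8\wr C_{n/4}$ show that the constant $4$
in Theorem \ref{thm:trans} cannot be lowered.

Theorem \ref{thm:twisted} is sharp for $b=4$, which is the block size
of the extremal groups. Let
$N=\{(x,y)\in D_8\times D_8 : xy^{-1}\in\bZ(D_8)\}$, and let $g$
interchange the coordinates. Then $N\cong D_8\times C_2$ has ten
classes. The element $g$ interchanges two central classes and fixes the
other eight. Note also that $k_g(N)$ exceeds $k(D_8)=5$, the value for
the full direct product. So the bound $2^{b-1}$ cannot be replaced by
$5^{b/4}$.

The method applies equally to wreath products of almost simple groups.

\begin{cor}\label{cor:wreath}
Let $A$ be almost simple with socle $S$, and let
$S^r\le G\le A\wr\Sym(r)$. Suppose that $\kappa\ge k(Y)$ whenever
$S\le Y\le A$, and that $\kappa^2\ge3\,|A:S|\,k(S)$. Then
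$k(G)\le\kappa^r$.
\end{cor}

\begin{proof}
Let $B=G\cap A^r$ and $T=G/B$. We repeat the proof of Lemma
\ref{lem:weights}, with coordinates in place of blocks. A fixed
coordinate contributes a factor at most $\kappa$. On a nontrivial orbit
$O$, one entry of the pair has at most $|O|/2$ cycles, and we refine
the filtration along these cycles. For a cycle of length $d$, the
corresponding factor is a subgroup of $A^d$ containing $S^d$, and it
may be identified with a subdirect subgroup of $Y^d$ for some
$S\le Y\le A$. By Lemma \ref{lem:lambda}, it has at most
$\lambda(Y)\le|A:S|\,k(S)\le\kappa^2/3$ invariant classes. Therefore
$f_B(a)\le\kappa^r3^{-s(a)/2}$ for all $a\in\Com(T)$, and Proposition
\ref{pro:weighted} gives the result.
\end{proof}

In their study of primitive groups with non-abelian socle, Garzoni and
Gill \cite[Table 1]{GG} found a finite list of exceptional almost
simple primitive groups $A$, each with $k(A)\ge m/2$ where $m$ is the
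degree. They asked \cite[Question 1]{GG} for which of these the
primitive groups $G\le A\wr\Sym(r)$ in product action satisfy
$k(G)=o(m^r)$ as $r\to\infty$. The groups $G$ occurring in their
classification have socle $S^r$, and for these we can give a complete
answer.

Exactly three entries of the list have $k(A)\ge m$. They are $M_{12}$,
$M_{24}$ and $\mathrm{Sp}(6,2)$, of degrees $12$, $24$ and $28$, with
$15$, $26$ and $30$ classes. In these cases the primitive group
$A\wr C_r$ has at least $k(A)^r/r$ classes, so the answer is negative.
For every other entry, \cite[Theorem 1.2 and Table 1]{GG} and
\cite{Atlas} show that $k(Y)\le m-1$ whenever $S\le Y\le A$, and that
$3|A:S|\le m-1$. Corollary \ref{cor:wreath} then gives
$k(G)\le(m-1)^r$, so the answer is positive.

We close by returning to the setting of \cite{HMM}. Let $\pi$ be a set
of primes with smallest member $q$, and let $k_\pi(G)$ be the number of
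classes of $\pi$-elements of $G\le\Sym(n)$. If $q=2$, then Theorem
\ref{thm:main} gives $k_\pi(G)\le5^{n/4}$, and the direct powers of
$D_8$ show that this is sharp. If $q$ is odd, the direct powers of
$C_q$ have $q^{n/q}$ classes of $\pi$-elements. Is it true that
$k_\pi(G)\le q^{n/q}$ in this case? A proof along the present lines
would need versions of Lemma \ref{lem:prim}(i) and Theorem
\ref{thm:twisted} for $\pi$-elements, which we have not established.

\end{document}
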